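\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fD}{\mathfrak{D}}
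\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ocM}{\overline{\mathcal{M}}}
\newcommand{\ocN}{\overline{\mathcal{N}}}
\newcommand{\rI}{\overline{\mathcal{I}}}
\newcommand{\cb}{{\check\bullet}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Gromov--Witten theory of tame and wild stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Abramovich, Graber and Vistoli proved that the Gromov--Witten classes of a
smooth Deligne--Mumford stack with projective moduli space, over a field of
characteristic zero, satisfy the WDVV equation \cite[Theorem 6.2.1]{AGV}. The
symplectic version of the theory is due to Chen and Ruan \cite{CR}. Poma
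\cite{Poma} carried it over to tame Deligne--Mumford stacks in positive and
mixed characteristic, and named tame Artin stacks as the next problem. For
those targets, proper moduli stacks are constructed by Abramovich, Olsson and
Vistoli \cite{AOV2}. Virtual classes on them are considered by Aranha and
Pstr\k{a}gowski \cite[Example 8.12]{AP}, who leave the Gromov--Witten theory
for later work. For wild targets, an example in the introduction of
\cite{AOV2} shows that the moduli stacks need not be proper.

That example has genus one, while the WDVV equation involves only genus zero.
In this paper we determine exactly which stabilizer groups can be allowed in
genus zero. The answer includes all tame Artin stacks and many wild ones.

\subsection{The targets}\label{Sec:targets}

Throughout, $S$ is a noetherian scheme of finite dimension, and $\cX\to S$ is a
smooth proper algebraic stack with finite diagonal whose moduli space $X$ is
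projective over $S$. The stabilizers of $\cX$ may be non-reduced. Recall that
$\cX$ is \emph{tame} if its geometric stabilizers are linearly reductive
\cite{AOV1}.

\begin{definition}
A finite group scheme $G$ over an algebraically closed field of characteristic
$p>0$ is \emph{$p$-nilpotent} if it has a linearly reductive normal subgroup
$N$ such that $G/N$ is a constant $p$-group.
\end{definition}

For a finite group this is the classical condition of having a normal
$p$-complement. It holds for all abelian groups, all $p$-groups, and more
generally all nilpotent groups.

A \emph{curve class} is a homomorphism $\beta:\Pic X\to\ZZ$, recording the
degrees of line bundles on a curve. We write $\cK_{g,n}(\cX,\beta)$ for the
stack of twisted stable maps of class $\beta$, and $\rI$ for the rigidified
cyclotomic inertia stack of $\cX$. Both are defined as in \cite{AGV,AOV2}. In
particular the source curves are tame, even when $\cX$ is not.

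\subsection{The WDVV equation}

For classes $\gamma_i$ in the rational Chow ring $A^*(\rI)$ we use the formula
of \cite{AGV}:
\begin{equation}\label{Eq:GW}
\langle\gamma_1,\ldots,\gamma_n,*\rangle_\beta\ =\
r\cdot\check e_{n+1\,*}\Bigl(\prod_{i=1}^n e_i^*\gamma_i\cap
[\cK_{0,n+1}(\cX,\beta)]^\vir\Bigr).
\end{equation}
Here $e_i$ and $\check e_i$ are the evaluation and twisted evaluation maps, and
$r$ is the index function on $\rI$. Over a general base, $A^*$ means motivic
cohomology (Section~\ref{Sec:Chow}).

\begin{theorem}\label{Thm:main}
Assume that
\begin{enumerate}
\item[(a)] $\cX$ is tame, or
\item[(b)] $S$ is an $\FF_p$-scheme and all geometric stabilizers of $\cX$ are
$p$-nilpotent.
\end{enumerate}
Then the stacks $\cK_{0,n}(\cX,\beta)$ are proper over $S$ and carry virtual
fundamental classes, so that \eqref{Eq:GW} is defined. For all $\beta$ and all
$\gamma_1,\gamma_2,\gamma_3,\delta_1,\ldots,\delta_n\in A^*(\rI)$ we have
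\[
\sum\bigl\langle\langle\gamma_1,\gamma_2,\delta_A,*\rangle_{\beta_1},
\gamma_3,\delta_B,*\bigr\rangle_{\beta_2}
=\sum\bigl\langle\langle\gamma_1,\gamma_3,\delta_A,*\rangle_{\beta_1},
\gamma_2,\delta_B,*\bigr\rangle_{\beta_2},
\]
where $\delta_A=(\delta_i)_{i\in A}$ and both sums run over
$\beta_1+\beta_2=\beta$ and $A\sqcup B=\{1,\ldots,n\}$.
\end{theorem}

Thus over any field the equation holds for every such Deligne--Mumford stack
with nilpotent stabilizers, whatever their orders. We also prove the gluing
axioms for the virtual classes in every genus (Theorem~\ref{Thm:gluing}).

The heart of the paper is properness in case (b). Semistable reduction produces
a limit of a family of twisted stable maps, but a priori the limit curve has
wild stabilizers, possibly along whole components. We rule this out by adding
up an inequality between conductors over its dual graph, which in genus zero is
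a tree.

\subsection{Sharpness}

\begin{theorem}\label{Thm:sharp}
Let $S=\Spec k$, with $k$ algebraically closed of characteristic $p>0$.
\begin{enumerate}
\item If $\cX$ is Deligne--Mumford, the following are equivalent: all
stabilizers of $\cX$ are $p$-nilpotent; all $\cK_{0,n}(\cX,\beta)$ are proper;
$\cK_{0,4}(\cX,0)$ is proper.
\item If a finite group scheme $G$ is not $p$-nilpotent, there is an $\cX$
whose stabilizers are subgroups of $G$ and for which some
$\cK_{0,4}(\cX,\beta)$ is not proper.
\item The stack $\cK_{1,1}(\cX,0)$ is proper if and only if $\cX$ is tame.
\item There is a Deligne--Mumford stack $\cX$ with trivial generic stabilizer
such that $\cK_{0,3}(\cX,0)$ is proper, so that both sides of the WDVV equation
with $n=0$ and $\beta=0$ are defined, and the two sides differ.
\end{enumerate}
\end{theorem}

So the exact condition on stabilizer groups is $p$-nilpotence for the theory in
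genus zero, and tameness for the theory in all genera. By (4), a different
compactification could restore the WDVV equation for all wild stacks only by
changing three-point classes that are already defined. We keep the projectivity
of $X$ and the rational coefficients of \cite{AGV}, and we do not discuss the
axioms about forgetting a marking.

\subsection{Sources of the methods}

Virtual classes are taken from Khan's intersection theory \cite{Khan}. The
passage from properness to the WDVV equation follows the plan of \cite{AGV},
which builds on \cite{Behrend}. Derived stacks have been used for this purpose
in \cite{STV,PY}. The local invariants in Section~\ref{Sec:degenerations} are
of the kind studied by Kato \cite{Kato}, Raynaud \cite{Raynaud} and Henrio
\cite{Henrio}, and our inequality is a relative of the Riemann--Hurwitz formula
for the different function in \cite{CTT}. Part (3) of Theorem~\ref{Thm:sharp}
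elaborates the example of \cite{AOV2} mentioned above.

\section{Rational Chow groups of algebraic stacks}\label{Sec:Chow}

\subsection{The formalism}\label{Sec:formalism}

We use the six operations on rational motives \cite{CD}, extended to stacks in
\cite[Appendix A]{Khan}. For a derived algebraic stack $a:Z\to S$, locally of
finite type, put
\[
A^d(Z)=\Hom(\QQ_Z,\QQ_Z(d)[2d]),\qquad
A_d(Z)=\Hom(\QQ_Z(d)[2d],a^!\QQ_S).
\]
A morphism is \emph{quasi-smooth} if it is locally of finite presentation and
its tangent complex has Tor-amplitude in cohomological degrees $\le1$. We need
the following facts from \cite[Sections 2 and 3]{Khan}.

\begin{enumerate}
\item $A^*(Z)$ is a commutative ring, contravariant in $Z$, and $A_*(Z)$ is a
module over it. Both depend only on the reduced classical truncation of $Z$.
For $W\subset Z$ closed, the sequence
$A_d(W)\to A_d(Z)\to A_d(Z\smallsetminus W)$ is exact.
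\item A quasi-smooth morphism $f$ has a functorial pullback $f^!$ on $A_*$, with
$f^!(\alpha\cap\xi)=f^*\alpha\cap f^!\xi$. If $Z$ is quasi-smooth over $S$, its
\emph{virtual class} is $[Z]=a^!(1)$. If $Z$ is smooth over $S$, then
$\alpha\mapsto\alpha\cap[Z]$ identifies $A^*(Z)$ with $A_*(Z)$. The class of a
Cartier divisor $D\subset Z$ pushes forward to $c_1(\cO(D))\cap[Z]$.
\item A proper morphism $g$ with finite diagonal has a functorial pushforward
$g_*$ satisfying the projection formula. If $f$ is quasi-smooth with the same
target as $g$, and $f',g'$ are the derived base changes, then
$f^!g_*=g'_*f'^{\,!}$.
\item These operations commute with any change of base $S'\to S$.
\end{enumerate}

Khan constructs the pushforward in (3) for morphisms representable by
Deligne--Mumford or tame stacks. Stacks of stable maps need not be of either
kind, so we prove the required extension in Appendix~\ref{App:push}. We also
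check there that over a field $A_*(Z)$ is the rational Chow group of the moduli
space of $Z$, as in \cite{AGV}. For Deligne--Mumford stacks, $[Z]$ is the
Behrend--Fantechi class \cite{Khan}.

In intersection-theoretic arguments all fiber products are derived. Words such
as ``proper'' refer to classical truncations.

\section{Twisted stable maps and cyclotomic inertia}

No condition on the stabilizers of $\cX$ is imposed in this section.

\subsection{Twisted curves}

We use the twisted curves of \cite[Definition 2.1]{AOV2}. They are tame stacks
$\cC\to T$ with a prestable moduli space $C$. Their local form is
$[\Spec\cO_T[z]/\bmu_r]$ at a marking, and
\begin{equation}\label{Eq:node}
\bigl[\Spec\bigl(\cO_T[z,w]/(zw-t)\bigr)\big/\bmu_r\bigr]
\end{equation}
with weights $(1,-1)$ at a node. The index $r$ need not be invertible. Each
marking is a gerbe $\Sigma_i\to T$, banded by $\bmu_r$ through the action on
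its normal bundle. The stack $\fM_{g,n}$ of twisted curves is smooth over $\ZZ$
of relative dimension $3g-3+n$, and smooth curves are dense in it
\cite[Appendix A]{AOV2}. We use the same symbol for its base change to $S$.

\subsection{Mapping stacks}\label{Sec:Map}

Let $\pi:\cY\to T$ be a twisted curve or a $\bmu_r$-gerbe over an $S$-stack
$T$. The classical Hom stack from $\cY$ to $\cX$ is algebraic and locally of
finite presentation over $T$, with affine diagonal \cite[Theorem 1.2]{HR}.
Since $\cY$ is tame, proper and flat, $R\pi_*$ preserves perfect complexes and
commutes with base change. Hence the derived mapping stack $\Map_T(\cY,\cX)$ is
algebraic, with relative tangent complex
\[
R\pi_*f^*\TT_{\cX/S}
\]
at a map $f$; see \cite[Appendix C]{TV} and \cite[Section 5.1]{HLP}.

As $\cX$ is smooth, $\TT_{\cX/S}$ has amplitude $[-1,0]$. For a twisted curve
$R\pi_*$ has cohomological dimension one, so the mapping stack is quasi-smooth
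over $T$. For a gerbe $\pi_*$ is exact, so the mapping stack is smooth over
$T$, and is classical if $T$ is.

The representable maps form an open substack $\Map^{\mathrm{rep}}_T(\cY,\cX)$.
Indeed, the kernel of the map on inertia is a finite group scheme over $\cY$,
its triviality is an open condition, and $\pi$ is proper.

\subsection{The rigidified inertia stack}

Put $\cI_r=\Map^{\mathrm{rep}}_S(\cB\bmu_r,\cX)$. This smooth $S$-stack
classifies objects $\xi$ of $\cX$ with an embedding $\bmu_r\to\Aut(\xi)$. It is
representable, separated and of finite type over $\cX$, and it is empty for
large $r$.

Let $\rI_r$ be its rigidification along $\bmu_r$, and let
$\rI=\coprod_r\rI_r$. A $T$-point of $\rI_r$ is a gerbe $\cG\to T$ banded by
$\bmu_r$ with a representable map $\cG\to\cX$. This is shown in \cite[Section
3.4 and Appendix C]{AGV} by an argument which is valid over any base. Since
$\cI_r\to\rI_r$ is a $\bmu_r$-gerbe, $\rI$ is smooth and of finite type over
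$S$, with finite diagonal. Inverting the band defines an involution $\iota$
of~$\rI$.

\subsection{The virtual class and the evaluation maps}\label{Sec:virtual}

Let $\cC\to\fM_{g,n}$ be the universal curve. We define $\cK_{g,n}(\cX,\beta)$
as the open substack of $\Map^{\mathrm{rep}}_{\fM_{g,n}}(\cC,\cX)$ on which the
induced map $C\to X$ is stable of class $\beta$. Its truncation is the usual
stack of twisted stable maps. It is quasi-smooth over $\fM_{g,n}$, hence over
$S$, and $[\cK_{g,n}(\cX,\beta)]^\vir$ is its virtual class. The evaluation
maps are
\[
e_i:\cK_{g,n}(\cX,\beta)\longrightarrow
\Map^{\mathrm{rep}}_{\fM_{g,n}}(\Sigma_i,\cX)\longrightarrow\rI,
\qquad \check e_i=\iota\circ e_i .
\]

Stable maps to $X$ of fixed genus, number of markings and degree form a proper
stack with finite diagonal \cite{AO}. In particular only finitely many $\beta$
occur in it, and each $\ocM_{g,n}(X,\beta)$ is proper. We shall use the
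following result, which does not require smoothness.

\begin{theorem}[{\cite[Theorem 4.3]{AOV2}}]\label{Thm:AOV}
Let $\cY$ be a finitely presented tame stack with finite inertia over a scheme,
with moduli space $Y$. Then $\cK_{g,n}(\cY)\to\ocM_{g,n}(Y)$ is proper and
quasi-finite.
\end{theorem}

The stabilizers of $\cK_{g,n}(\cX,\beta)$ are affine. They are built from
automorphisms of the coarse stable map, automorphisms of $\cC$ over $C$, and
$2$-automorphisms of $\cC\to\cX$. So whenever $\cK_{g,n}(\cX,\beta)$ is proper,
its diagonal is finite, the evaluation maps are proper with finite diagonal,
and we can push forward along them.

\section{Properness in genus zero}

All stacks in this section are classical.

\subsection{Degenerations of the projective line}\label{Sec:degenerations}

Let $R=k[[t]]$, with $k$ algebraically closed of characteristic $p$, and let
$K$ be its fraction field.

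\begin{proposition}\label{Prop:key}
Let $\cY$ be a Deligne--Mumford stack, proper and flat over $R$. Assume that
its generic fiber is $\PP^1_K$ and that its special fiber $\cY_0$ is \'etale
locally a nodal curve. If all stabilizers of $\cY$ are $p$-groups, then they
are all trivial.
\end{proposition}

\begin{proof}
{\sc Step 1: local form of the action.}
Let $z$ be a closed point, with stabilizer $G_z$ acting on the complete local
ring $A$. Let $1\ne\sigma\in G_z$. The generic fiber is a scheme, so the fixed
locus of $\sigma$ in $\Spec A$ is supported on $t=0$.

Suppose that $z$ is a smooth point, so $A=R[[x]]$. The fixed ideal is
$(\sigma x-x)$, and therefore
\begin{equation}\label{Eq:smooth}
\sigma x-x=u\,t^{a_\sigma},\qquad u\in A^\times,\quad a_\sigma>0.
\end{equation}
In particular $G_z$ acts trivially on the special fiber.

Suppose that $z$ is a node, so $A=R[[x,y]]/(xy-t^e)$. In $A[1/t]$ we have
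$y=t^e/x$, so the fixed ideal there is again generated by $\sigma x-x$. Thus
$\sigma x-x$ is a unit of $A[1/t]$. If $\sigma$ exchanged the two branches,
$\sigma x-x$ would vanish on neither of them. It would then be a unit of the
normal ring $A$, although it lies in the maximal ideal. Hence $\sigma$
preserves the branches, and $\sigma x/x\in A^\times$. The group
$A[1/t]^\times$ is generated by $A^\times$, $t$ and $x$, so
\begin{equation}\label{Eq:ab}
\frac{\sigma x}{x}-1=u\,t^{a_\sigma}x^{b_\sigma},
\qquad u\in A^\times,\quad a_\sigma\ge0,\quad b_\sigma\in\ZZ.
\end{equation}
We attach the pair $(a_\sigma,b_\sigma)$ to the branch on which $x$ is a
parameter. Since $\sigma y/y=x/\sigma x$, the pair attached to the other branch
is
\begin{equation}\label{Eq:other}
(a_\sigma+eb_\sigma,\,-b_\sigma).
\end{equation}
The element $\sigma$ acts trivially on the first branch exactly when
$a_\sigma>0$. If $a_\sigma=0$ then $b_\sigma\ge1$, because an automorphism of
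$k[[x]]$ of $p$-power order is tangent to the identity.

\smallskip
{\sc Step 2: the dual graph is a tree.}
The moduli space $Y$ of $\cY$ is proper and flat over $R$. Its special fiber
$Y_0$ is reduced, because $A^{G_z}/t$ embeds in $A/t$. It is connected of
arithmetic genus zero, so its components are smooth rational curves and they
form no cycle. By Step 1 the two branches at a node of $\cY_0$ remain distinct
in $Y_0$. Hence the dual graph of $\cY_0$ is a tree, and each component
$\Gamma$ of $\cY_0$ is smooth. The moduli space of $\Gamma$ is a smooth curve
mapping bijectively onto a component of $Y_0$, so it is isomorphic to $\PP^1$.

\smallskip
{\sc Step 3: an inequality at each node.}
Call a node $z$ \emph{wild} if $G_z\ne1$. Let $\Gamma$ be a component through a
wild node $z$, and use the pairs \eqref{Eq:ab} for the branch of $\Gamma$.
Choose $\rho\ne1$ with $(a_\rho,b_\rho)$ lexicographically maximal, and set
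\[
b^*_z=b_\rho,\qquad
s(z,\Gamma)=\frac1{|G_z|}\Bigl(b^*_z+\sum_{\sigma\ne1}b_\sigma\Bigr).
\]
Let $\Gamma'$ be the other component through $z$, and let $\rho'$ be the
element chosen for it. By \eqref{Eq:other} we have $a_\rho\ge a_{\rho'}$ and
$a_{\rho'}+eb_{\rho'}\ge a_\rho+eb_\rho$. Therefore
\begin{equation}\label{Eq:edge}
s(z,\Gamma)+s(z,\Gamma')=\frac{b_\rho-b_{\rho'}}{|G_z|}\le0.
\end{equation}

\smallskip
{\sc Step 4: an inequality on each component.}
Let $\Gamma$ be a component having a point with nontrivial stabilizer, and let
$m_\Gamma$ be the number of wild nodes on it. We claim that
\begin{equation}\label{Eq:vertex}
\sum_{z}s(z,\Gamma)\ \ge\ 2-m_\Gamma,
\end{equation}
where $z$ runs over these nodes. Let $N$ be the order of the generic stabilizer
of $\Gamma$.

Suppose $N=1$. Then $m_\Gamma\ge1$ by \eqref{Eq:smooth}. At each wild node all
$a_\sigma$ vanish, so all $b_\sigma$ are positive and $s(z,\Gamma)\ge1$. This
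gives \eqref{Eq:vertex}.

Suppose $N>1$, so that every node on $\Gamma$ is wild. For $z\in\Gamma$ let
$P_z\subset G_z$ be the subgroup acting trivially on the branch of $\Gamma$.
These subgroups form a finite \'etale group scheme $P$ of order $N$ over
$\Gamma$. For a local section $\sigma\ne1$ of $P$, the number $a_\sigma$ is the
order of its fixed ideal along $\Gamma$. It is therefore a locally constant
function on $P\smallsetminus1$. The operator
\[
D_\sigma=t^{-a_\sigma}(\sigma-1)\bmod t
\]
is a nonzero derivation of the function field of a chart of $\Gamma$, and it is
compatible with changes of chart. So the $D_\sigma$ define a rational section
of the pullback to $P\smallsetminus1$ of the line bundle
$L=T_\Gamma(-\text{nodes})$. By \eqref{Eq:smooth} this section has no zero or
pole away from the nodes. By \eqref{Eq:ab} it is a unit times
$x^{b_\sigma}\cdot x\partial_x$ at a node. Hence, for every open and closed
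$Q\subset P\smallsetminus1$,
\[
\deg(Q/\Gamma)\,\deg L=\sum_z\frac1{|G_z|}\sum_{\sigma\in Q_z}b_\sigma .
\]
If $Q$ is the locus where $a_\sigma$ is maximal, then $b_\sigma\le b_z^*$ on
$Q_z$, and we get $\deg L\le\sum_z b_z^*/|G_z|$. Adding the equality for
$Q=P\smallsetminus1$ gives
\begin{equation}\label{Eq:inner}
N\deg L\ \le\ \sum_z\frac1{|G_z|}
\Bigl(b_z^*+\sum_{\sigma\in P_z\smallsetminus1}b_\sigma\Bigr).
\end{equation}

Now consider the map $\Gamma\to\PP^1$ to the moduli space. It has degree $1/N$,
and it is \'etale away from the nodes by \eqref{Eq:smooth}. At a node it is
given by the quotient of $\Spec k[[x]]$ by $G_z/P_z$. By Hilbert's formula the
exponent of the different is
\[
\frac1N\sum_{\sigma\notin P_z}(b_\sigma+1)
=|G_z/P_z|-1+\frac1N\sum_{\sigma\notin P_z}b_\sigma .
\]
The Riemann--Hurwitz formula therefore reads
\begin{equation}\label{Eq:RH}
N\deg L=2-m_\Gamma-\sum_z\frac1{|G_z|}\sum_{\sigma\notin P_z}b_\sigma .
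\end{equation}
Together, \eqref{Eq:inner} and \eqref{Eq:RH} give \eqref{Eq:vertex}.

\smallskip
{\sc Step 5: conclusion.}
Let $V$ be the set of components considered in Step 4, and $E$ the set of wild
nodes. They form a subgraph of a tree, so $|V|>|E|$ unless $V$ is empty.
Summing \eqref{Eq:vertex} over $V$ and using \eqref{Eq:edge}, we find
$0\ge2|V|-2|E|$. Hence $V$ is empty.
\end{proof}

\subsection{Sections over curves of genus zero}

\begin{proposition}\label{Prop:sections}
Let $T$ be a noetherian $\FF_p$-scheme and $C\to T$ a prestable curve of genus
zero. Let $\cW$ be a Deligne--Mumford stack, proper and quasi-finite over $C$,
whose stabilizers are $p$-groups. Then the stack $\Sec(\cW/C)$ of sections is
proper over $T$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.2]{HR} this stack is algebraic and locally of finite type,
with affine diagonal. Suppose that $C$ is obtained by gluing curves along
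sections. Then a section of $\cW$ consists of sections over the pieces together
with gluing isomorphisms, and the latter are parametrized by finite schemes
over the base. We use this twice to reduce to irreducible curves.

\smallskip
{\sc Step 1: quasi-compactness.}
General boundedness results are found in \cite{Olsson}; we give a direct
argument. By noetherian induction we may take $T$ integral, and replace it at
will by an integral scheme of finite type dominating it. So we may assume
$C=\PP^1_T$.

On the geometric generic fiber, normalize the reduced components of $\cW$ that
dominate $\PP^1$, and then spread out. We obtain finitely many smooth proper
Deligne--Mumford curves $\Gamma_j\to T$ with geometrically connected fibers,
and a finite map $\coprod\Gamma_j\to\cW$. This map is a surjective closed
immersion over a fiberwise dense open subset of $\PP^1_T$. Since $\PP^1$ is
normal, every section of a geometric fiber of $\cW$ lifts to some $\Gamma_j$.

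A section $s$ of a geometric fiber of $\Gamma_j\to\PP^1_T$ has nowhere
vanishing differential, so it is finite, \'etale and surjective. Hence that
fiber is \'etale over $\PP^1$. Any other section is isomorphic to $s$, since
the isomorphisms between them form a nonempty finite \'etale cover of $\PP^1$.

If $\Gamma_j\to\PP^1_T$ is not \'etale on the generic fiber, then it is \'etale
on no fiber, and no fiber has a section. Otherwise we may assume that it is
\'etale. Its stack of sections is then \'etale over $T$, so it is either empty
or, after a change of $T$, has a $T$-point. By the uniqueness just proved,
finitely many copies of $T$ now surject onto $\Sec(\cW/C)$.

\smallskip
{\sc Step 2: the valuative criterion.}
We may take $T=\Spec R$ as in Section~\ref{Sec:degenerations}, allow finite
extensions of $R$, and assume $C_K=\PP^1_K$. Then $C$ is normal. The diagonal
of $\cW$ is finite, so an isomorphism over $C_K$ between two sections extends
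uniquely. The same holds over any \'etale $C$-scheme. This proves
separatedness.

Let $s$ be a section over $C_K$, and let $\cY'$ be the normalization of $\cW$
in $s:C_K\to\cW$. It is finite over $\cW$ and flat over $R$, with generic fiber
$\PP^1_K$. We use Temkin's theorem \cite[Theorem 1.5 and Corollary
1.3]{Temkin}: after a finite extension of $R$, every flat relative curve of
finite type with smooth generic fiber has a \emph{stable modification}, unique
up to unique isomorphism. This is a semistable proper modification, trivial on
the generic fiber, in which no contracted smooth rational component has fewer
than three nodes. These conditions are preserved by \'etale pullback. So the
stable modification of an \'etale atlas descends to a representable
modification $\cY$ of the base change of $\cY'$.

By Proposition~\ref{Prop:key}, $\cY$ has trivial stabilizers. It is thus a
prestable curve of genus zero, and $s$ extends to a map $\cY\to\cW$. The fibers
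of the birational map $\cY\to C$ are points or trees of projective lines.

Let $O$ be the strict henselization of $C$ at a closed point. Each connected
component of $\cW_O$ has the form $[U/G]$, with $G$ a finite group and $U$
finite over $O$. The induced $G$-torsor on $\cY_O$ is trivial by proper base
change, because the closed fiber is simply connected. So $\cY_O\to\cW_O$ lifts
to the affine scheme $U$, and hence factors through
$\Spec H^0(\cY_O,\cO)=\Spec O$. Thus $s$ extends \'etale locally on $C$, and
the local extensions glue by uniqueness.
\end{proof}

\subsection{Removing the tame part of the stabilizers}

Assume hypothesis (b) of Theorem~\ref{Thm:main}. For a geometric point $x$ of
$\cX$, let $N_x\subset G_x$ be a linearly reductive normal subgroup of the
stabilizer such that $G_x/N_x$ is a $p$-group. A linearly reductive group has
no nontrivial homomorphism to a $p$-group, so $N_x$ contains every linearly
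reductive subgroup of $G_x$.

\begin{lemma}\label{Lem:factor}
There is a factorization $\cX\to\cZ\to X$ with the following properties.
\begin{enumerate}
\item $\cZ$ is a Deligne--Mumford stack, proper and quasi-finite over $X$,
whose stabilizers are $p$-groups.
\item For every algebraic space $T$ over $\cZ$, the stack $\cX\times_\cZ T$ is
tame with moduli space $T$.
\item For every map $\cC\to\cX$ from a twisted curve, the composite
$\cC\to\cZ$ factors through $C$, uniquely up to unique isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x$, put $P=G_x/N_x$, and let $O$ be the strict henselization of $X$ at
$x$. Finite \'etale covers of $\cX_O$ are equivalent to those of its closed
fiber. To see this, cover $\cX_O$ by a scheme finite over $O$
\cite[Theorem 2.7]{EHKV}, and use descent of \'etale covers along finite
surjections. By topological invariance they are also equivalent to those of
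$\cB G_x$. Hence the $P$-torsor $\cB N_x\to\cB G_x$ extends to a $P$-torsor
$\cU_x\to\cX\times_XX_x$, for some affine \'etale neighborhood $X_x$ of $x$.
Tameness is an open condition \cite[Proposition 3.6]{AOV1}, so after shrinking
$X_x$ the stack $\cU_x$ is tame.

The stabilizer of a point of $\cU_x$ over $y\in\cX$ is the kernel of a
homomorphism $G_y\to P$. It contains $N_y$ and is linearly reductive, so it
equals $N_y$. Let $\cU$ be a finite disjoint union of stacks $\cU_x$ covering
$\cX$. All the fiber powers of $\cU$ over $\cX$ have the groups $N_y$ as
stabilizers. So the projections between them are representable, \'etale and
stabilizer preserving.

Such a morphism between stacks with finite inertia is the pullback of an
\'etale morphism of their moduli spaces \cite[Section 6]{Rydh}. Therefore the
moduli spaces $U'$ of $\cU\times_\cX\cU$ and $U$ of $\cU$ form an \'etale
groupoid $U'\rightrightarrows U$. Its quotient $\cZ$ receives a map from $\cX$,
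with $\cX\times_\cZ U=\cU$. This gives (2), since moduli spaces of tame stacks
commute with base change \cite[Corollary 3.3]{AOV1}. Over $X_x$ the stack $\cZ$
is $[U_x/P]$, where the moduli space $U_x$ of $\cU_x$ is finite over $X_x$.
This gives (1).

The stabilizers of $\cC$ are linearly reductive, so they map into the groups
$N_y$. Hence $\cC\times_\cX\cU\to\cC$ preserves stabilizers, and it is the
pullback of an \'etale cover of $C$. This cover maps to $U$, and its fiber
square maps to $U'$. We obtain the factorization in (3). It is unique because
the diagonal of $\cZ$ is representable and $C$ is the moduli space of~$\cC$.
\end{proof}

\begin{theorem}\label{Thm:proper}
Under hypothesis \textup{(a)} or \textup{(b)} of Theorem~\ref{Thm:main}, the
stack $\cK_{0,n}(\cX,\beta)$ is proper over $S$.
\end{theorem}

\begin{proof}
Case (a) is Theorem~\ref{Thm:AOV}. In case (b), let $\mathcal L$ be the stack
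of stable maps $C\to X$ of genus zero together with a lifting $C\to\cZ$. By
Lemma~\ref{Lem:factor}(3) we have morphisms
\[
\cK_{0,n}(\cX,\beta)\longrightarrow\mathcal L\longrightarrow
\ocM_{0,n}(X,\beta).
\]
The second is proper, by Proposition~\ref{Prop:sections} applied to
$\cW=\cZ\times_XC$.

For the first, take a $T$-point $C\to\cZ$ of $\mathcal L$. The stack
$\cX_C=\cX\times_\cZ C$ is tame with moduli space $C$. The map $\cX_C\to\cX$ is
representable, so a map $\cC\to\cX_C$ is representable exactly when its
composite to $\cX$ is. Consequently
\[
\cK_{0,n}(\cX,\beta)\times_{\mathcal L}T
=\cK_{0,n}(\cX_C/T)\times_{\ocM_{0,n}(C/T)}T,
\]
where on the right $T$ classifies the identity of $C$, which is a stable map.
This stack is proper over $T$ by Theorem~\ref{Thm:AOV}.
\end{proof}

\section{The boundary}

In this section the genus and the stabilizers of $\cX$ are arbitrary. Assume
$2g-2+n>0$, and fix a gluing map of stacks of stable curves
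$\nu:\ocN\to\ocM_{g,n}$, where
\[
\ocN=\ocM_{g_1,A\sqcup\cb}\times\ocM_{g_2,B\sqcup\bullet}
\qquad\text{or}\qquad
\ocN=\ocM_{g-1,\{1,\ldots,n\}\sqcup\{\cb,\bullet\}}.
\]
Write $\fM=\fM_{g,n}$, and let $\fM^\natural$ be the analogue of $\ocN$ for
twisted curves.

\subsection{Nodal twisted curves}

We first work over $\ZZ$. Let $\fD$ classify objects of $\fM^\natural$ together
with an isomorphism $\Sigma_\cb\to\Sigma_\bullet$ inverting the band. It is a
$\bmu_r$-gerbe over the open and closed locus where the two markings have the
same index $r$. So it is smooth of relative dimension $e=3g-4+n$.

Identifying the two gerbes \cite[Appendix A]{AGV}, \cite{AHHR} produces a flat
proper tame stack. It is a twisted curve, as one may check on geometric fibers
\cite[Proposition 2.3]{AOV2}. This defines $gl:\fD\to\fM$.

In the chart \eqref{Eq:node}, the singular locus of the curve is $\cB\bmu_r$
over the subscheme $t=0$ of the base. Over that subscheme we can separate the
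two branches. This gives two markings, both identified with the singular locus,
with opposite bands, and it is inverse to gluing. Thus $\fD$ classifies twisted
curves with a chosen node of the given type, along which $t=0$, and with an
ordering of its branches. In particular $gl$ is finite and unramified, and
\'etale locally it is the inclusion of the locus $t=0$.

Put $\fP=\fM\times_{\ocM_{g,n}}\ocN$. It is quasi-smooth of virtual relative
dimension $e$. Since stabilization commutes with gluing, $gl$ factors through a
finite morphism $j:\fD\to\fP$.

\begin{lemma}\label{Lem:mult}
We have $j_*(r\cdot[\fD])=[\fP]$ over $\ZZ$, and hence over any $S$.
\end{lemma}

\begin{proof}
Every node of the stabilization of a prestable curve is the image of a node of
the same type, so $j$ is surjective. Let $\fP^\circ\subset\fP$ be the open
locus where the coarse curve is stable. Its preimage is dense in $\fD$.

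Let $W=\fP\smallsetminus\fP^\circ$. We claim that $A_e(W)=0$. A smooth chart of
$W$ of relative dimension $d$ has Krull dimension at most $e+d$. Stratify it by
regular schemes. On a stratum of dimension $\delta$, absolute purity \cite{CD}
gives $a^!\QQ=\QQ(\delta-1)[2\delta-2]$. So the groups
$\Hom(\QQ(e+d)[i],a^!\QQ)$ are motivic cohomology groups of negative weight,
and vanish for all $i$. The claim follows by localization and smooth descent.

It now suffices to prove the formula over $\fP^\circ$. This stack classifies
twisted curves with a chosen node, with ordered branches, on the stable coarse
curve. The coarse curve of \eqref{Eq:node} is $xy=t^r$. So locally $\fP^\circ$
is the divisor $t^r=0$ in $\fM$, and $j$ is the inclusion of the smooth divisor
$t=0$. Thus $j_*$ is an isomorphism over $\fP^\circ$, and
$[\fP^\circ]=j_*(m\cdot[\fD])$ for a locally constant rational function $m$. We
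may compute $m$ on a chart over $\QQ$, where it is the multiplicity $r$ of the
divisor.
\end{proof}

\subsection{Nodal twisted stable maps}

Write $\cK=\cK_{g,n}(\cX,\beta)$. According to the type of $\nu$, let
$\cK^\natural$ be
\[
\coprod_{\beta_1+\beta_2=\beta}
\cK_{g_1,A\sqcup\cb}(\cX,\beta_1)\times_S\cK_{g_2,B\sqcup\bullet}(\cX,\beta_2)
\qquad\text{or}\qquad\cK_{g-1,n+2}(\cX,\beta).
\]
It maps to $\rI^2=\rI\times_S\rI$ by $(\check e_\cb,e_\bullet)$. The diagonal
$\Delta:\rI\to\rI^2$ is quasi-smooth, because $\rI$ is smooth.

\begin{proposition}\label{Prop:cartesian}
There is an isomorphism of derived stacks
$\cK\times_\fM\fD\simeq\cK^\natural\times_{\rI^2}\rI$.
\end{proposition}

\begin{proof}
Over $\fD$, let $\cC^\natural\to\cC$ be the gluing map and $\Sigma\subset\cC$
the chosen node. Put
\[
\cJ=\Map^{\mathrm{rep}}_\fD(\Sigma,\cX),\qquad
\cJ^\natural=\Map^{\mathrm{rep}}_{\fM^\natural}
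(\Sigma_\cb\sqcup\Sigma_\bullet,\cX).
\]
These stacks are classical by Section~\ref{Sec:Map}. Restriction gives a
diagram
\[
\xymatrix{
\cK\times_\fM\fD\ar[r]\ar[d]&\cJ\ar[r]\ar[d]&\rI\ar[d]^\Delta\\
\cK^\natural\ar[r]&\cJ^\natural\ar[r]&\rI^2.}
\]

The right square is cartesian as a square of classical stacks. Indeed, by the
description of $\rI$, a point of the fiber product consists of a point of
$\cJ^\natural$, a band-inverting isomorphism of the two gerbes, and an
identification of their maps to $\cX$. This is the same as a point of $\cJ$.
Moreover $\cJ^\natural$ is a gerbe over an open and closed substack of
$\fM^\natural\times_S\rI^2$, so it is flat over $\rI^2$. The square is
therefore also derived cartesian.

The left square is cartesian on truncations. This is because $\cC$ is the
pushout of $\cC^\natural\leftarrow\Sigma\sqcup\Sigma\to\Sigma$, and because
stability and representability can be tested on $\cC^\natural$. The exact
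sequence
\[
0\to\cO_\cC\to\cO_{\cC^\natural}\oplus\cO_\Sigma\to
\cO_\Sigma\oplus\cO_\Sigma\to0,
\]
tensored with $f^*\TT_{\cX/S}$ and pushed forward, shows that
$\cK\times_\fM\fD\to\cK^\natural\times_{\cJ^\natural}\cJ$ induces an
isomorphism of tangent complexes relative to $\fD$. So this map is an
isomorphism.
\end{proof}

\subsection{Gluing of virtual classes}

By Proposition~\ref{Prop:cartesian}, the base change of $j$ along $\cK\to\fM$
is a finite morphism
\[
l:\cK^\natural\times_{\rI^2}\rI\longrightarrow\cK\times_{\ocM_{g,n}}\ocN .
\]
Below, $\nu^!$ and $\Delta^!$ denote the pullbacks along the base changes of
$\nu$ and $\Delta$.

\begin{theorem}\label{Thm:gluing}
We have
$\nu^![\cK]^\vir=l_*\bigl(r\cdot\Delta^![\cK^\natural]^\vir\bigr)$.
\end{theorem}

\begin{proof}
Let $q$ denote the quasi-smooth map $\cK\to\fM$ and its base changes. By
Lemma~\ref{Lem:mult} and Section~\ref{Sec:formalism},
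\[
\nu^![\cK]=q^![\fP]=q^!j_*(r\cdot[\fD])=l_*(r\cdot q^![\fD]).
\]
The class $q^![\fD]$ is the virtual class of $\cK\times_\fM\fD$. By
Proposition~\ref{Prop:cartesian} it equals $\Delta^![\cK^\natural]$.
\end{proof}

\section{Gromov--Witten classes}

\subsection{Proof of Theorem~\ref{Thm:main}}

By Theorem~\ref{Thm:proper} and Section~\ref{Sec:virtual}, the classes
\eqref{Eq:GW} are defined and the sums in the statement are finite.

Let $\cK=\cK_{0,n+4}(\cX,\beta)$. The stabilization map
$st:\cK\to\ocM_{0,n+4}$ is quasi-smooth, as is any map from a quasi-smooth
$S$-stack to a smooth one. For $\xi\in A_*(\ocM_{0,n+4})$ put
\[
\Psi(\xi)=r\cdot\check e_{n+4\,*}\Bigl(\prod_{i=1}^ne_i^*\delta_i\cdot
\prod_{i=1}^3e_{n+i}^*\gamma_i\cap st^!\xi\Bigr).
\]
Let $D_A\subset\ocM_{0,n+4}$ be the divisor separating $A\sqcup\{n+1,n+2\}$
from $B\sqcup\{n+3,n+4\}$. Define $D'_A$ by exchanging $n+2$ and $n+3$. The
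divisors $\sum_AD_A$ and $\sum_AD'_A$ are two fibers of
$\ocM_{0,n+4}\to\ocM_{0,4}=\PP^1$, so
\[
\sum_A\Psi[D_A]=\sum_A\Psi[D'_A].
\]
By symmetry it remains to prove that
\begin{equation}\label{Eq:term}
\Psi[D_A]=\sum_{\beta_1+\beta_2=\beta}
\bigl\langle\langle\gamma_1,\gamma_2,\delta_A,*\rangle_{\beta_1},
\gamma_3,\delta_B,*\bigr\rangle_{\beta_2}.
\end{equation}

Fix $\beta_1,\beta_2$, and let $\cK_1,\cK_2$ be the two factors of the
corresponding part of $\cK^\natural$. Let $\cK_{12}=\cK_1\times_{\rI}\cK_2$,
with projections $p_1,p_2$. Let $\eta_1\in A^*(\cK_1)$ be the product of the
pullbacks of $\gamma_1,\gamma_2,\delta_A$, and $\eta_2\in A^*(\cK_2)$ that of
$\gamma_3,\delta_B$. The class $st^![D_A]$ is the pushforward to $\cK$ of
$\nu^![\cK]$, where $\nu$ is the inclusion of $D_A$. So by
Theorem~\ref{Thm:gluing}, the contribution of $(\beta_1,\beta_2)$ to
$\Psi[D_A]$ is
\[
r\cdot\check e_{n+4\,*}\Bigl(\eta_2\cdot e_\bullet^*r\cap
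p_{2\,*}\bigl(p_1^*\eta_1\cap[\cK_{12}]\bigr)\Bigr).
\]
Let $\alpha\in A^*(\rI)$ be the class with
$\alpha\cap[\rI]=\check e_{\cb\,*}(\eta_1\cap[\cK_1])$. The map
$e_\bullet:\cK_2\to\rI$ is quasi-smooth, and $p_1$ is its base change. Hence
\[
p_{2\,*}\bigl(p_1^*\eta_1\cap[\cK_{12}]\bigr)
=p_{2\,*}p_1^!(\eta_1\cap[\cK_1])
=e_\bullet^!(\alpha\cap[\rI])
=e_\bullet^*\alpha\cap[\cK_2].
\]
Since $r\alpha=\langle\gamma_1,\gamma_2,\delta_A,*\rangle_{\beta_1}$, this
proves \eqref{Eq:term}.\qed

\subsection{The quantum product and change of base}

The case $n=0$ of the theorem says that the commutative product
\[
\gamma_1*\gamma_2=\sum_\beta\langle\gamma_1,\gamma_2,*\rangle_\beta\,q^\beta
\]
is associative.

The formation of $\cK$ and $\rI$ commutes with base change, and so do virtual
classes and pushforwards. Therefore the classes \eqref{Eq:GW} restrict to those
of each fiber of $\cX\to S$, summed over the curve classes that induce $\beta$.
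If $S$ is regular and connected, then $A^0(S)=\QQ$. So the Gromov--Witten
numbers with insertions from $A^*(\rI)$ are the same on all fibers, and for
tame $\cX$ this holds in every genus. For instance, it applies over $\ZZ$ to
weighted projective stacks, including at the primes dividing the weights.

\section{Failure of properness}

In this section and the next, $S=\Spec k$ with $k$ algebraically closed of
characteristic $p$. Here we prove parts (1), (2) and (3) of
Theorem~\ref{Thm:sharp}.

\subsection{Groups without a normal $p$-complement}

Every geometric stabilizer of a Deligne--Mumford stack $\cX$ occurs at a closed
point. So part (1) follows from Theorem~\ref{Thm:proper} and the next result.

\begin{proposition}\label{Prop:nonproper}
Suppose that $\cX$ is Deligne--Mumford, and that the stabilizer $G$ of some
closed point is not $p$-nilpotent. Then $\cK_{0,4}(\cX,0)$ is not proper.
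\end{proposition}

\begin{proof}
By Frobenius's normal complement theorem, some $c\in G$ of order $m$ prime to
$p$ normalizes a $p$-subgroup $P$ without centralizing it. By a theorem of
Burnside, $c$ acts nontrivially on the Frattini quotient of $P$. For both
results see \cite{Gorenstein}. Put $\Lambda=\langle c\rangle$ and
$H=P\rtimes\Lambda\subset G$. Then $P$ has a quotient $V$ which is a nontrivial
irreducible $\FF_p[\Lambda]$-module.

Consider the $\Lambda$-covers
\[
y^m=x(x-\lambda)/(x-1),
\]
with monodromy $c$ at $0,\lambda$ and $c^{-1}$ at $1,\infty$. By
Theorem~\ref{Thm:AOV} they extend to a family of twisted stable maps
$\cC\to\cB\Lambda$ over a smooth connected projective curve $B$, finite over
the $\lambda$-line $\ocM_{0,4}$. Let $\pi:\cC\to B$ be the projection,
$D\to\cC$ the $\Lambda$-torsor, and $\cV$ the local system on $\cC$ associated
with $V$.

\smallskip
{\sc Step 1: $H^1(\cC_b,\cV)=0$ for some $b\in B(k)$.}
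We have $\cV\otimes\cO=\bigoplus_{i=0}^{f-1}L^{p^i}$, where $f=\dim V$ and $L$
is the line bundle of a nontrivial character of $\Lambda$. Frobenius $F$
permutes the summands cyclically. On each fiber every summand has $h^0=0$,
because $D_b$ is connected, and $h^1=1$ by Riemann--Roch. So $E=R^1\pi_*L$ is a
line bundle, and $F^f$ induces a map $E^{\otimes p^f}\to E$. By the
Artin--Schreier sequence, $H^1(\cC_b,\cV)$ is the kernel of $F-1$ on
$H^1(\cC_b,\cV\otimes\cO)$. It vanishes at any zero of that map. So it suffices
to show that $\deg E\ne0$.

The dual of $E$ is an eigenbundle of the Hodge bundle of $D/B$. Away from
$\lambda=0,1,\infty$ it is generated by
\[
\omega=\frac{dx}{y^{j}(x-1)}=x^{-a}(x-\lambda)^{-a}(x-1)^{a-1}dx,
\qquad a=j/m,
\]
for some $0<j<m$. The order of this section at a boundary point is the minimum
of its orders along the components of the fiber. These are computed in the
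coordinate $x$ and in the coordinate $u$ given by $x=\lambda u$ (for
$\lambda=0,\infty$) or $x=1+(\lambda-1)u$ (for $\lambda=1$). Measured on the
$\lambda$-line, the orders at $0,1,\infty$ are $\min(0,1-2a)$, $0$ and $a$.
Their sum is $\min(a,1-a)\ne0$.

\smallskip
{\sc Step 2: a lifting on the generic fiber.}
Let $b_1\in B$ lie over $\lambda=1$. The curve $\cC_{b_1}$ has two components,
each with monodromies $c$ and $c^{-1}$, meeting at an untwisted node. Take on
each component the $H$-torsor induced by $D$, and glue them at the node by an
element of $P$ with nonzero image in $V$. The result is an $H$-torsor lifting
$D$. The associated $\cV$-torsor is nontrivial: it has exactly one section on
each component, and these disagree at the node.

Finite \'etale covers deform, so this lifting extends over the completion of
$B$ at $b_1$. The $\cV$-torsor stays nontrivial on the geometric generic fiber,
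since a section there would extend by normality after a finite base change.
\'Etale covers of a proper curve are invariant under extension of algebraically
closed fields. We therefore obtain, over a finite extension of $k(B)$, a
lifting $\cC\to\cB H$ whose $\cV$-torsor is geometrically nontrivial. Composing
with $\cB H\to\cB G\subset\cX$ gives a point of $\cK_{0,4}(\cX,0)$.

\smallskip
{\sc Step 3: this point has no limit at $b$.}
Suppose that it extends to $\cC'\to\cX$ over a finite extension $R$ of
$\widehat\cO_{B,b}$. As $\cC'$ is normal, the map factors through the closed
substack $\cB G$, and its lifting along the finite map $\cB H\to\cB G$ extends.
The stabilizers of $\cC'$ embed in $H$, so they have order prime to $p$. Hence
$\cC'\to\cB\Lambda$ is a twisted stable map. Since $\cK_{0,4}(\cB\Lambda,0)$ is
separated, $\cC'=\cC_R$, and the $\cV$-torsor extends to $\cC_R$. But
$H^1(\cC_R,\cV)=H^1(\cC_b,\cV)=0$ by proper base change, a contradiction.
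\end{proof}

\subsection{Unipotent infinitesimal stabilizers}

We prove part (2). If $G^0$ is diagonalizable, then the finite group $G(k)$ is
not $p$-nilpotent, and Proposition~\ref{Prop:nonproper} applies to $\cB G(k)$.

Otherwise $G$ contains $\alpha_p$ \cite[IV, \S3]{DG}. Let $H$ be the kernel of
Frobenius $\cO(1)\to\cO(p)$ on $\PP^1$, and let $\cX$ be its classifying stack
over $\PP^1$. This stack is smooth and proper, with all stabilizers isomorphic
to $\alpha_p$. Consider the twisted stable maps that lie over the identity of
$\PP^1$ and have four given untwisted markings. They form a closed substack of
the moduli stack, namely the stack of $H$-torsors on $\PP^1$. This is
\[
\bigl[H^0(\cO(p))\big/H^0(\cO(1))\bigr],
\]
where a linear form acts by adding its $p$-th power. The coefficient of
$x^{p-1}y$ maps this stack onto the affine line, so it is not proper.\qed

\subsection{Genus one}

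We prove part (3). One direction is Theorem~\ref{Thm:AOV}. If $\cX$ is not
tame, the stabilizer $G$ of some closed point contains $\alpha_p$ or $\ZZ/p$.
We choose an isogeny $E'\to E$ of elliptic curves over $R=k[[t]]$, with kernel
$H$ of order $p$, and a homomorphism $\phi:H_K\to G_K$, as follows.

If $\alpha_p\subset G$, take the Frobenius of a constant supersingular curve.
Let $\phi$ be multiplication by $t^{-1}$ on $\alpha_p$, followed by the
inclusion. If $\ZZ/p\subset G$, take the Verschiebung of a curve with ordinary
generic fiber and supersingular special fiber. After extending $R$, let $\phi$
identify $H_K$ with $\ZZ/p$. In neither case does $\phi$ extend to a morphism
$H\to G$, even after a finite extension of $R$. In the second case this is
because $H$ is connected.

The $G$-torsor $\phi_*E'_K$ on $E_K$ gives a point of $\cK_{1,1}(\cX,0)$. A
limit of this point would be a $G$-torsor on $E$. Its tautological
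trivialization over $E'_K$ would extend to $E'$ by normality. The descent
cocycle $H\times_RE'\to G$ would factor through $H$, as $G$ is affine, and
would extend $\phi$. So there is no limit.\qed

\section{An example: a non-associative stringy product}

We prove part (4) of Theorem~\ref{Thm:sharp}. Let $m=p+1$, and let
$\Lambda=\langle c\rangle$ be the subgroup of order $m$ of $\FF_{p^2}^\times$.
Put $G=\FF_{p^2}\rtimes\Lambda$; for $p=2$ this is the alternating group $A_4$.
Let $W$ be a representation of $G$ with $2\dim W^\Lambda>\dim W$, and consider
\[
\varphi:\cX'=[\PP(W)/\Lambda]\longrightarrow\cX=[\PP(W)/G].
\]
The stack $\cX'$ is tame, and $\varphi$ is finite \'etale of degree $p^2$. For
$W=k$ we get $\cX=\cB G$. If $W$ is the sum of a faithful representation and a
large trivial one, then $\cX$ has trivial generic stabilizer.

\subsection{Three-pointed maps}

An element of $G$ of order prime to $p$, other than the identity, fixes exactly
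one point of $G/\Lambda=\FF_{p^2}$. Hence $\varphi$ identifies the twisted
sectors of $\cX'$ with those of $\cX$.

\begin{lemma}
The map of derived stacks $\cK_{0,3}(\cX',0)\to\cK_{0,3}(\cX,0)$ is an
isomorphism over the locus where some marking is twisted.
\end{lemma}

\begin{proof}
The map is representable and \'etale, because $\varphi$ is. A geometric point
of the target determines a $G$-cover of $\PP^1$, tamely branched over at most
three points, with monodromy group $H\ne1$. The fiber of the map is the set of
fixed points of $H$ on $G/\Lambda$. It suffices to prove that
$H_0=H\cap\FF_{p^2}$ is trivial, for then $H$ is cyclic of order prime to $p$
and has exactly one fixed point.

Let $D\to\PP^1$ be the connected $H$-cover. Then $D\to D/H_0$ is \'etale, and
$D/H_0\to\PP^1$ is cyclic of degree dividing $m$. So $D/H_0$ is a quotient of
the Fermat curve $\Phi=x^m+y^m+z^m=0$ by a group of order prime to $p$. If
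$H_0\ne1$, the Fermat curve thus has a connected \'etale $\ZZ/p$-cover.

This is impossible, because Frobenius vanishes on $H^1(\cO)$ of that curve. We
recall the classical computation. A basis consists of the monomials
$x^{-u_1}y^{-u_2}z^{-u_3}$ with $u_i>0$ and $\sum u_i=m$, and Frobenius sends
$\xi$ to $\Phi^{p-1}\xi^p$. If the monomial with exponents $-v_i$ occurs in the
image, then $v_i\equiv pu_i\equiv-u_i\pmod m$ for all $i$. This would give
$2m=\sum(u_i+v_i)\ge3m$.
\end{proof}

The locus where no marking is twisted is $\cX$ itself, since $\PP^1$ is simply
connected. So $\cK_{0,3}(\cX,0)$ is proper, and the product
$\gamma\star\gamma'=\langle\gamma,\gamma',*\rangle_0$ is defined on $\cX$.

\subsection{The two triple products}

Identify $\Lambda$ with $\bmu_m$, so that the sectors of $\cX'$ are indexed by
$\Lambda$. Let $F=\PP(W^\Lambda)$. Let $d$ be its codimension in $\PP(W)$, and
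$h$ the hyperplane class. Our assumption on $W$ says that $h^d|_F\ne0$. The
variety $F$ is a component of the sectors of both $c$ and $c^{-1}$. Call the
two fundamental classes $\gamma$ and $\bar\gamma$.

For $\cX'$, the maps with monodromies $c,c^{-1},1$ that land in $F$ form the
stack $F\times\cB\Lambda$. They are unobstructed, since the $\Lambda$-cover is
a rational curve. Hence on $\cX'$ we have $\gamma\star\bar\gamma=h^d$ in the
untwisted sector, and $h^d\star\gamma=h^d|_F$ in the sector of $c$. By
Theorem~\ref{Thm:main}, it follows that
$(\gamma\star\gamma)\star\bar\gamma=h^d|_F$ on $\cX'$.

As $c^2\ne1$, this last product involves only twisted sectors. By the lemma it
has the same value on $\cX$. The lemma also shows that on $\cX$ we have
$\gamma\star\bar\gamma=\varphi_*h^d=p^2h^d$, while $h^d\star\gamma=h^d|_F$ as
before. So on $\cX$
\[
(\gamma\star\gamma)\star\bar\gamma=h^d|_F,\qquad
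(\gamma\star\bar\gamma)\star\gamma=p^2\,h^d|_F .
\]
These are the two sides of the WDVV equation with $n=0$ and $\beta=0$, and they
differ.\qed

\appendix
\section{Pushforward along morphisms with finite diagonal}\label{App:push}

\subsection{Construction}

We adapt the finite cover argument of \cite[Appendix A]{Khan}. If $f:Z\to W$
has finite diagonal $\Delta$, the identity $\Delta_!=\Delta_*$ gives a map
\[
f^*f_!=p_{2\,!}\,p_1^*\longrightarrow
p_{2\,!}\,\Delta_*\Delta^*p_1^*=\mathrm{id}.
\]
Its adjoint $f_!\to f_*$ is compatible with composition and base change.

\begin{lemma}\label{Lem:trace}
If $g:Z'\to Z$ is finite, flat, surjective and a local complete intersection,
then $\QQ_Z\to g_*\QQ_{Z'}$ has a retraction.
\end{lemma}

\begin{proof}
The fundamental class of $g$ gives a map $g_*\QQ_{Z'}\to\QQ_Z$, compatible with
base change. Over a field, the composite endomorphism of $\QQ$ is
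multiplication by the degree. Pullbacks to fields detect isomorphisms
\cite{CD}, so the composite is invertible.
\end{proof}

\begin{proposition}
If $f:Z\to W$ is proper with finite diagonal, then $f_!\to f_*$ is invertible
on rational motives.
\end{proposition}

\begin{proof}
We may assume that $W$ is an affine scheme and $Z$ is classical. The objects on
which the map is invertible form a thick subcategory $\mathcal T$. It contains
every direct image under a finite map $Z'\to Z$ from a scheme, since $Z'\to W$
is then a proper map of schemes.

We show by noetherian induction that $\mathcal T$ contains every object $M$
supported on a reduced closed substack $Z_1\subset Z$. By \cite[Theorem
2.7]{EHKV} there is a finite surjection $g:Z'\to Z_1$ from a reduced scheme.
Over the generic points of a smooth atlas of $Z_1$, the fibers of $g$ are
spectra of products of fields. So $g$ is flat and a local complete intersection
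over a dense open substack $u:U\to Z_1$. By Lemma~\ref{Lem:trace} and the
projection formula, $u_!u^*M$ is a retract of $g_*g^*u_!u^*M$, and so it lies
in $\mathcal T$. The cone of $u_!u^*M\to M$ has smaller support, which
completes the induction.
\end{proof}

The counit $f_*f^!\simeq f_!f^!\to\mathrm{id}$ now defines the pushforward on
$A_*$. Properties (3) and (4) of Section~\ref{Sec:formalism} follow as in the
representable case. Their proofs use only base change and the projection
formula for $f_!$, together with the stability of fundamental classes under
derived base change.

\subsection{Comparison with the moduli space}

Let $Z$ be of finite type with finite diagonal, and let $f:Z\to Z_0$ be its
moduli space. By the proposition, $f_*\QQ$ commutes with base change. The
reduced geometric fibers of $f$ have the form $\cB G$ with $G$ a finite group
scheme. By Lemma~\ref{Lem:trace}, restriction from $\cB G$ to its base point is
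split injective on cohomology, and it is clearly split surjective. Hence
$\QQ\to f_*\QQ$ is invertible, and $f_*:A_*(Z)\to A_*(Z_0)$ is an isomorphism.
Over a field, $A_*(Z_0)$ is the usual rational Chow group \cite{Khan}.

\begin{thebibliography}{AHHR}

\bibitem[AGV]{AGV} D.~Abramovich, T.~Graber and A.~Vistoli,
\emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math.
\textbf{130} (2008), 1337--1398.

\bibitem[AOV1]{AOV1} D.~Abramovich, M.~Olsson and A.~Vistoli, \emph{Tame stacks
in positive characteristic}, Ann. Inst. Fourier \textbf{58} (2008), 1057--1091.

\bibitem[AOV2]{AOV2} D.~Abramovich, M.~Olsson and A.~Vistoli, \emph{Twisted
stable maps to tame Artin stacks}, J. Algebraic Geom. \textbf{20} (2011),
399--477.

\bibitem[AO]{AO} D.~Abramovich and F.~Oort, \emph{Stable maps and Hurwitz
schemes in mixed characteristic}, arXiv:math/9808074.

\bibitem[AHHR]{AHHR} J.~Alper, J.~Hall, D.~Halpern-Leistner and D.~Rydh,
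\emph{Artin algebraization for pairs with applications to the local structure
of stacks and Ferrand pushouts}, Forum Math. Sigma \textbf{12} (2024).

\bibitem[AP]{AP} D.~Aranha and P.~Pstr\k{a}gowski, \emph{The intrinsic normal
cone for Artin stacks}, arXiv:1909.07478.

\bibitem[Be]{Behrend} K.~Behrend, \emph{Gromov--Witten invariants in algebraic
geometry}, Invent. Math. \textbf{127} (1997), 601--617.

\bibitem[CR]{CR} W.~Chen and Y.~Ruan, \emph{Orbifold Gromov--Witten theory},
Contemp. Math. \textbf{310} (2002), 25--85.

\bibitem[CD]{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories
of mixed motives}, Springer, 2019.

\bibitem[CTT]{CTT} A.~Cohen, M.~Temkin and D.~Trushin, \emph{Morphisms of
Berkovich curves and the different function}, Adv. Math. \textbf{303} (2016),
800--858.

\bibitem[DG]{DG} M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques},
Masson, 1970.

\bibitem[EHKV]{EHKV} D.~Edidin, B.~Hassett, A.~Kresch and A.~Vistoli,
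\emph{Brauer groups and quotient stacks}, Amer. J. Math. \textbf{123} (2001),
761--777.

\bibitem[Go]{Gorenstein} D.~Gorenstein, \emph{Finite groups}, Harper and Row,
1968.

\bibitem[HR]{HR} J.~Hall and D.~Rydh, \emph{Coherent Tannaka duality and
algebraicity of Hom-stacks}, Algebra Number Theory \textbf{13} (2019),
1633--1675.

\bibitem[HLP]{HLP} D.~Halpern-Leistner and A.~Preygel, \emph{Mapping stacks and
categorical notions of properness}, Compos. Math. \textbf{159} (2023),
530--589.

\bibitem[He]{Henrio} Y.~Henrio, \emph{Arbres de Hurwitz et automorphismes
d'ordre $p$ des disques et des couronnes $p$-adiques formels},
arXiv:math/0011098.

\bibitem[Ka]{Kato} K.~Kato, \emph{Swan conductors with differential values},
Adv. Stud. Pure Math. \textbf{12} (1987), 315--342.

\bibitem[Kh]{Khan} A.~A.~Khan, \emph{Intersection theory on derived stacks},
arXiv:1909.01332; first version entitled \emph{Virtual fundamental classes of
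derived stacks I}.

\bibitem[Ol]{Olsson} M.~Olsson, \emph{A boundedness theorem for Hom-stacks},
Math. Res. Lett. \textbf{14} (2007), 1009--1021.

\bibitem[Po]{Poma} F.~Poma, \emph{Gromov--Witten theory of tame
Deligne--Mumford stacks in mixed characteristic}, arXiv:1210.2269.

\bibitem[PY]{PY} M.~Porta and T.~Y.~Yu, \emph{Non-archimedean Gromov--Witten
invariants}, arXiv:2209.13176.

\bibitem[Ra]{Raynaud} M.~Raynaud, \emph{$p$-groupes et r\'eduction semi-stable
des courbes}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 179--197.

\bibitem[Ry]{Rydh} D.~Rydh, \emph{Existence and properties of geometric
quotients}, J. Algebraic Geom. \textbf{22} (2013), 629--669.

\bibitem[STV]{STV} T.~Sch\"urg, B.~To\"en and G.~Vezzosi, \emph{Derived
algebraic geometry, determinants of perfect complexes, and applications to
obstruction theories for maps and complexes}, J. Reine Angew. Math.
\textbf{702} (2015), 1--40.

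\bibitem[Te]{Temkin} M.~Temkin, \emph{Stable modification of relative curves},
J. Algebraic Geom. \textbf{19} (2010), 603--677.

\bibitem[TV]{TV} B.~To\"en and G.~Vezzosi, \emph{Homotopical algebraic geometry
II: geometric stacks and applications}, Mem. Amer. Math. Soc. \textbf{193}
(2008), no.~902.

\end{thebibliography}

\end{document}
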